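\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{restateMain}{Theorem~\ref{th:main}}
\newtheorem*{restateGeneral}{Theorem~\ref{th:general}}

\newcommand{\sm}{\setminus}
\newcommand{\ta}{\operatorname{tree\text{-}\alpha}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}

\title{A square-root bound on the tree-independence number\\ of graphs with no complete bipartite induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph $G$ with no $K_{t,t}$ induced minor has tree-independence number at most $C\sqrt{\alpha(G)}$, where $\alpha(G)$ is the independence number of $G$ and $C$ depends only on $t$. The best previous bound, due to Chudnovsky, Codsi, E~S and Lokshtanov, was $\sqrt n\,(\log n)^{O_t(1)}$ for $n$-vertex graphs. We also prove the bound $O(\sqrt{\alpha\log\alpha})$ for all graphs that exclude $K_{t,t}$ as an induced subgraph and an arbitrary fixed graph as an induced minor.

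As a consequence, the tree-independence number of an induced-minor-closed class that contains all walls, but not all complete bipartite graphs, grows exactly as $\Theta(\sqrt n)$. This is the counterpart for induced minors of the separator theorem of Alon, Seymour and Thomas.
\end{abstract}

\section{Introduction}

All graphs considered here are finite, simple and have at least one vertex. An \emph{induced minor} of a graph $G$ is a graph that arises from an induced subgraph of $G$ by contractions of edges. For $X\subseteq V(G)$, we write $\alpha(X)$ for the largest size of an independent set contained in $X$, and $\alpha(G)$ for $\alpha(V(G))$. The \emph{tree-independence number} $\ta(G)$ is the least $k$ such that $G$ has a tree-decomposition in which every bag $X$ satisfies $\alpha(X)\le k$. This parameter is due to Yolov~\cite{Yolov} and to Dallard, Milani\v c and \v Storgel~\cite{DMS}. It does not increase under taking induced minors.

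In a minor-closed class, the largest treewidth of a graph on at most $n$ vertices is $O(1)$, $\Theta(\sqrt n)$ or $\Theta(n)$. This follows from the grid theorem of Robertson and Seymour~\cite{RS} and the separator theorem of Alon, Seymour and Thomas~\cite{AST}. Chudnovsky, Codsi, E~S and Lokshtanov recently found a similar trichotomy for induced minors. For a class $\mathcal H$, let $\ta_{\mathcal H}(n)$ be the largest tree-independence number of a graph of $\mathcal H$ with at most $n$ vertices.

\begin{theorem}[see \cite{CCEL}]\label{th:tri}
Let $\mathcal H$ be a class of graphs closed under induced minors.
\begin{enumerate}
\item If $\mathcal H$ excludes some $K_{t,t}$ and some wall, then $\ta_{\mathcal H}(n)\le 2^{O((\log n)^{1-\varepsilon})}$ for some $\varepsilon>0$.
\item If $\mathcal H$ excludes some $K_{t,t}$ and contains all walls, then $\ta_{\mathcal H}(n)$ is $\Omega(\sqrt n)$ and $O(\sqrt n\,(\log n)^{p})$ for some $p$.
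\item If $\mathcal H$ contains $K_{t,t}$ for all $t$, then $\ta_{\mathcal H}(n)=\Theta(n)$.
\end{enumerate}
\end{theorem}

The second case corresponds to the theorem of Alon, Seymour and Thomas, but it leaves the order of growth undetermined. We determine it. In fact, the number of vertices can be replaced by the independence number, which may be arbitrarily smaller.

\begin{theorem}\label{th:main}
For every integer $t\ge1$ there is a constant $C$ such that every graph $G$ with no $K_{t,t}$ induced minor satisfies $\ta(G)\le C\sqrt{\alpha(G)}$.
\end{theorem}

\begin{corollary}\label{c:tri}
In the second case of Theorem~\ref{th:tri}, $\ta_{\mathcal H}(n)=\Theta(\sqrt n)$.
\end{corollary}

\subsection*{Outline of the proof}

The upper bound in~\cite{CCEL} is obtained by passing to an induced subgraph with polylogarithmic clique number~\cite{CEL}, bounding its average degree~\cite{BBCD}, and applying the theorem of Korhonen and Lokshtanov~\cite{KL} that $m$-edge graphs excluding an induced minor have separators of size $O(\sqrt m)$. The first step already costs logarithmic factors, so we work in the dense graph throughout.

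We use the duality between separators and flows. This approach goes back to Leighton and Rao~\cite{LR} and Biswal, Lee and Rao~\cite{BLR}, and it was brought to induced minors by Lee~\cite{Lee} and Korhonen and Lokshtanov~\cite{KL}. If no separator has small independence number, then there is a random path that is thinly spread over the graph. Two independent copies of this path must often intersect or be joined by an edge, since otherwise many copies form a forbidden induced minor. So the task is to show that two thinly spread paths rarely meet in this way.

We run this argument twice. The first run loses a logarithmic factor. It is still strong enough to split the graph into \emph{levels} that contain no large induced star and whose independence numbers decrease geometrically. In the second run the path is thinly spread over each level separately, and the duality loses only a constant. It then remains to bound the contacts between different levels. For this we contract short segments of many copies of the path, and we use the fact that all bipartite induced minors of $G$ are sparse.

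\subsection*{Excluding other induced minors}

Only this last step needs $K_{t,t}$ to be excluded as an induced minor. Without it, we obtain a slightly weaker bound for a much wider family of classes, which includes string graphs with no induced $K_{t,t}$. Logarithms are in base~2.

\begin{theorem}\label{th:general}
For every graph $H$ and integer $t\ge1$ there is a constant $C$ such that the following holds. If $G$ has no induced subgraph isomorphic to $K_{t,t}$ and no $H$ induced minor, then $\ta(G)\le C\sqrt{\alpha(G)\log(2\alpha(G))}$.
\end{theorem}

The square root is needed in both theorems. Indeed, the $(k\times k)$-grid has no $K_{3,3}$ minor, and its tree-independence number is at least $k/2$ because it is bipartite and has treewidth $k$. Neither hypothesis of Theorem~\ref{th:general} can be dropped. The graph $K_{s,s}$ has tree-independence number $s$ and does not contain the four-vertex path as an induced minor. Cubic expanders have linear tree-independence number and contain no $K_{4,4}$.

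Graphs excluding an arbitrary induced minor are known to have separators covered by few balls~\cite{BLPP} or few stars~\cite{FKLL}. These results do not bound the tree-independence number, since one star may contain a large independent set. Hereditary classes with strongly sublinear tree-independence number are studied by Munaro~\cite{Munaro}.

\subsection*{Outline of the paper}

Section~\ref{sec:basic} contains two basic lemmas. Sections~\ref{sec:intervals} and~\ref{sec:paths} set up the duality, and Section~\ref{sec:levels} constructs the levels. Theorem~\ref{th:general} is proved in Section~\ref{sec:general}, and Theorem~\ref{th:main} in Section~\ref{sec:main}. Section~\ref{sec:open} lists some questions. The only earlier results used in the proofs of the two theorems are a theorem of K\"uhn and Osthus and the minimax theorem.

\subsection*{Notation}

We identify a set of vertices with the subgraph that it induces. Paths are always induced, and a single vertex is a path. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. Two sets \emph{touch} if they intersect or some edge joins them. Note that $\alpha(X\cup Y)\le\alpha(X)+\alpha(Y)$, with equality if $X$ and $Y$ do not touch. When the graph $G$ is clear, $\alpha$ stands for $\alpha(G)$.

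For a function $\ell\colon V(G)\to\mathbb R_{\ge0}$, we set $\ell(X)=\sum_{v\in X}\ell(v)$. We denote by $\alpha_\ell(X)$ the maximum of $\ell(I)$ over the independent sets $I\subseteq X$. A \emph{weight function} is a probability distribution $\mu$ on $V(G)$. A \emph{balanced separator} for $\mu$ is a set $S$ such that every component of $G\sm S$ has weight at most $1/2$.

Let $K_t^*$ be obtained from $K_t$ by subdividing each edge once. Every graph with at most $t$ vertices is an induced minor of $K_t^*$. For $t\ge2$, let $\G_t$ be the class of graphs with no induced subgraph isomorphic to $K_{t,t}$ and no $K_t^*$ induced minor. This class is closed under induced subgraphs. Observe that a graph with no $K_{t,t}$ induced minor belongs to $\G_{2t}$.

\section{Independent sets and separators}\label{sec:basic}

The first lemma reduces our theorems to statements about separators. Versions of it are well known, see for instance~\cite{CGHLS}, and we include the short proof.

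\begin{lemma}\label{l:td}
If every weight function on $G$ has a balanced separator $S$ with $\alpha(S)\le K$, then $\ta(G)\le5K+3$.
\end{lemma}

\begin{proof}
Let $X$ be a connected set with $\alpha(N(X))\le4K+2$. We show by induction on $|X|$ that $N[X]$ has a tree-decomposition whose bags have independence number at most $5K+3$, and in which some bag contains $N(X)$. The lemma follows by applying this to the components of $G$.

Let $M$ be a maximum independent set of $N(X)$. Let $S$ be a balanced separator with $\alpha(S)\le K$ for the uniform distribution on $M$ (take $S=\emptyset$ if $M=\emptyset$). Pick $v\in X$ and set $\beta=N(X)\cup(S\cap X)\cup\{v\}$, so that $\alpha(\beta)\le5K+3$.

Let $X'$ be a component of $X\sm\beta$, and let $F$ be the component of $G\sm S$ that contains it. Since $M\sm(F\cup S)$ does not touch $F$, the maximality of $M$ gives
\[
\alpha(N(X)\cap F)\le|M\cap F|+|M\cap S|\le(2K+1)+K.
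\]
Now $N(X')\subseteq(N(X)\cap F)\cup S\cup\{v\}$, so $\alpha(N(X'))\le4K+2$ and the induction hypothesis applies to $X'$. As $N(X')\subseteq\beta$, we may attach the decompositions of all the sets $N[X']$ to a new bag $\beta$.
\end{proof}

\begin{theorem}[see \cite{KO}]\label{th:KO}
For every graph $H$ and integer $s\ge1$ there is an integer $d$ such that every graph with average degree at least $d$ contains $K_{s,s}$ as a subgraph or a subdivision of $H$ as an induced subgraph.
\end{theorem}

\begin{lemma}\label{l:pairs}
For every $t\ge2$ there is an integer $d=d(t)\ge1$ with the following property. If $I$ and $J$ are independent sets of a graph in $\G_t$, then at most $d(|I|+|J|)$ pairs $(u,v)\in I\times J$ satisfy $u\in N[v]$.
\end{lemma}

\begin{proof}
In a bipartite graph, every $K_{t,t}$ subgraph is induced. So by Theorem~\ref{th:KO} applied to $K_t^*$, there is $d\ge1$ such that every bipartite graph in $\G_t$ with $n$ vertices has at most $dn$ edges. The pairs that we count are the $|I\cap J|$ pairs with $u=v$, and the edges between $I\sm J$ and $J\sm I$. The bound follows.
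\end{proof}

\section{Intervals}\label{sec:intervals}

An \emph{interval system} on a set $W\subseteq V(G)$ assigns a compact interval $T_v\subseteq\mathbb R$ to each $v\in W$, so that adjacent vertices receive intersecting intervals. Its \emph{length function} $\ell$ maps each $v\in W$ to the length of $T_v$, and all other vertices to~0. Its \emph{sections} are the sets $S_\theta=\{v\in W:\theta\in T_v\}$ for $\theta\in\mathbb R$.

Let $\PP$ be a partition of $V(G)$, where empty parts are allowed. For $\ell\colon V(G)\to\mathbb R_{\ge0}$, we set
\[
\|\ell\|_\PP=\sum_{X\in\PP}\alpha_\ell(X).
\]
For $\lambda>0$, we say that $\PP$ is \emph{$\lambda$-good} if every interval system on every subset of $V(G)$ satisfies
\[
\int_{\mathbb R}\alpha(S_\theta)\,d\theta\le\lambda\|\ell\|_\PP .
\]

\begin{lemma}\label{l:log}
For every graph $G$, the partition $\{V(G)\}$ is $6\log(4\alpha)$-good.
\end{lemma}

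\begin{proof}
Consider an interval system, and write $\|\ell\|=\alpha_\ell(V(G))$. Vertices of length~0 belong to finitely many sections, so we ignore them. Let $L\le\|\ell\|$ be the maximum of $\ell$. For $i\ge0$, let $X_i$ be the set of vertices $v$ with $2^{-i-1}L<\ell(v)\le2^{-i}L$, and let $p_i=3\cdot2^{-i}L$.

If $S_\theta\cap X_i$ touches $S_{\theta'}\cap X_i$, then $|\theta-\theta'|\le2\cdot2^{-i}L<p_i$. Hence $\sum_{m\in\mathbb Z}\alpha(S_{\theta+mp_i}\cap X_i)\le\alpha(X_i)$ for all $\theta$. Integrating over $\theta\in[0,p_i)$ gives
\[
\int_{\mathbb R}\alpha(S_\theta\cap X_i)\,d\theta\le p_i\,\alpha(X_i)\le\min\bigl(6,\ 3\cdot2^{-i}\alpha\bigr)\,\|\ell\|.
\]
We use the first term of the minimum for $i<\lceil\log\alpha\rceil$, and the second for all other $i$. The total is at most $(6\lceil\log\alpha\rceil+6)\|\ell\|\le6\log(4\alpha)\|\ell\|$.
\end{proof}

When the parts contain no large induced star, the logarithm disappears. The proof is that of the Vitali covering lemma.

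\begin{lemma}\label{l:vitali}
If $\alpha(N[v]\cap X)\le D$ for all $X\in\PP$ and $v\in X$, then $\PP$ is $3D$-good.
\end{lemma}

\begin{proof}
Consider an interval system on $W$, and a part $X\in\PP$. Build a maximal independent set $M$ of $X\cap W$ greedily, in order of non-increasing length. For $u\in M$, let $T_u^+$ be the interval with the same midpoint as $T_u$ and length $3\ell(u)$.

Every $v\in X\cap W$ lies in $N[u]$ for some $u\in M$ with $\ell(u)\ge\ell(v)$, and then $T_v\subseteq T_u^+$. So $\alpha(S_\theta\cap X)$ is at most $D$ times the number of $u\in M$ with $\theta\in T_u^+$. Therefore $\int\alpha(S_\theta\cap X)\,d\theta\le3D\,\ell(M)\le3D\,\alpha_\ell(X)$, and we sum over $X\in\PP$.
\end{proof}

\section{Random paths}\label{sec:paths}

A random path $P$ in $G$ is \emph{$c$-spread} for a partition $\PP$ if
\[
\E\,\ell(P)\le c\|\ell\|_\PP\qquad\text{for all }\ell\colon V(G)\to\mathbb R_{\ge0}.
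\]
The goal of this section is Lemma~\ref{l:dual}, which finds such a path when there is no good separator. We first pass to an expanding induced subgraph, by a standard argument. A \emph{separation} of a set $W$ is a pair $(A,B)$ such that $A\cup B=W$ and no edge joins $A\sm B$ to $B\sm A$.

\begin{lemma}\label{l:expand}
Let $K>0$, and let $\mu$ be a weight function on $G$ that has no balanced separator $S$ with $\alpha(S)\le K$. Then there is a connected set $W$ with $\mu(W)>1/2$ such that every separation $(A,B)$ of $W$ satisfies $\alpha(A\cap B)\ge K\min(\mu(A),\mu(B))$.
\end{lemma}

\begin{proof}
Choose disjoint sets $W$ and $S$ with
\[
\mu(W)>1/2,\qquad N(W)\subseteq S,\qquad\alpha(S)\le K(1-\mu(W)),
\]
and with $W$ minimal. This is possible because of the pair $(V(G),\emptyset)$. Since $S$ is not balanced, some component of $G\sm S$ has weight more than $1/2$. This component meets $W$, so it is contained in $W$, and by minimality it equals $W$. Thus $W$ is connected.

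Suppose that $(A,B)$ is a separation of $W$ with $\mu(A)\le\mu(B)$ and $\alpha(A\cap B)<K\mu(A)$. Set $W'=B\sm A$ and $S'=S\cup(A\cap B)$. Then $W'$ is a proper subset of $W$, we have $N(W')\subseteq S'$, and
\[
\alpha(S')\le K(1-\mu(W))+K\mu(A)=K(1-\mu(W')).
\]
By minimality, $\mu(W')\le1/2$. Also $\mu(A\sm B)\le\mu(W')$. Each component of $G\sm S'$ lies in $W'$, in $A\sm B$ or in $V(G)\sm W$. So $S'$ is a balanced separator with $\alpha(S')\le K$, a contradiction.
\end{proof}

Let $G$ be connected, and let $\ell\colon V(G)\to\mathbb R_{\ge0}$ assign \emph{lengths} to its vertices. For non-empty sets $X$ and $Y$, let $\dist(X,Y)$ be the minimum of $\ell(R)$ over the paths $R$ from $X$ to $Y$. Both ends of $R$ are counted, so $\dist(v,v)=\ell(v)$. We have
\[
\dist(x,y)\le\dist(x,u)+\dist(u',y)\qquad\text{whenever }u'\in N[u].
\]
We write $B(X,r)=\{v:\dist(X,v)\le r\}$.

The next lemma says that if the weight is concentrated near every heavy set, then typical distances are small. It is a variant for vertex lengths of a theorem of Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak~\cite[Theorem~3.3]{DRSW}, and our proof is adapted from theirs.

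\begin{lemma}\label{l:metric}
Let $t\ge2$, and let $G$ be a connected graph with no $K_t^*$ induced minor. Let $\ell$ assign lengths to its vertices, and let $u$ and $v$ be independent random vertices with distribution~$\nu$. Suppose that $\sigma>0$ and that $\nu(X)\,\E\dist(X,v)\le\sigma$ for every non-empty set $X$. Then $\E\dist(u,v)\le3000\,t^4\sigma$.
\end{lemma}

\begin{proof}
Set $\varepsilon=1/(4t^2)$ and $\delta=7\sigma/\varepsilon^2=112\,t^4\sigma$. Multiply by~7 every length that is larger than $\delta$. Each distance is multiplied by a factor between 1 and~7, so it is enough to prove the conclusion for the new lengths, which we use from now on. Every vertex now has length at most $\delta$ or more than $7\delta$. Moreover, by the hypothesis and Markov's inequality,
\begin{equation}\label{e:conc}
\text{if }\nu(X)\ge\varepsilon,\text{ then }\ \E\dist(X,v)\le\varepsilon\delta\ \text{ and }\ \nu(B(X,\delta))\ge1-\varepsilon.
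\end{equation}
In particular, taking $X=V(G)$, the vertices of length more than $\delta$ have total weight at most $\varepsilon$.

If $\nu(B(x,12\delta))\ge\varepsilon$ for some vertex $x$, then \eqref{e:conc} gives $\E\dist(x,v)\le13\delta$. Hence $\E\dist(u,v)\le26\delta\le3000\,t^4\sigma$, as required. So we assume that $\nu(B(x,12\delta))<\varepsilon$ for all $x$, and we find $K_t^*$ as an induced minor.

We first construct connected sets $A_1,\dots,A_t$ such that:
\begin{enumerate}
\item[(a)] every vertex of $A_i$ has length at most $\delta$;
\item[(b)] $\varepsilon\le\nu(B(A_i,5\delta))\le2\varepsilon$;
\item[(c)] $\dist(A_i,A_j)>4\delta$ for $i\ne j$.
\end{enumerate}
Suppose that $A_1,\dots,A_{i-1}$ are chosen. Let $Y$ be the set of vertices of length at most $\delta$ that lie in no $B(A_j,5\delta)$ with $j<i$. Then $\nu(Y)\ge1-(2t-1)\varepsilon$. Form an auxiliary graph on $Y$ by joining the vertices at distance at most $\delta$. Some component of this graph has weight at least $\varepsilon$. Otherwise, some union $X$ of components satisfies $\varepsilon\le\nu(X)<2\varepsilon$. Then $Y\sm X$ avoids $B(X,\delta)$ and has weight more than $1-(2t+1)\varepsilon\ge\varepsilon$, contrary to~\eqref{e:conc}.

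List the vertices of such a component as $y_1,y_2,\dots$ so that each $y_s$ with $s>1$ is joined to an earlier one by a path $R_s$ of $G$ with $\ell(R_s)\le\delta$. Set $R_1=\{y_1\}$. Each set $B(R_s,5\delta)$ is contained in $B(y_s,6\delta)$, so it has weight less than $\varepsilon$. Together these sets cover the component. Hence (b) holds for $A_i=R_1\cup\dots\cup R_s$, where $s$ is the least index with $\nu(B(R_1\cup\dots\cup R_s,5\delta))\ge\varepsilon$. This set is connected and satisfies (a). It satisfies (c) because each of its vertices is at distance at most $\delta$ from $Y$.

Now let $Z$ be the set of vertices $x$ with $5\delta<\dist(A_i,x)\le6\delta$ for all $i$. By (b) and \eqref{e:conc},
\[
\nu(Z)\ge1-3t\varepsilon>\tbinom t2\varepsilon .
\]
So we can greedily choose vertices $x_{ij}\in Z$, for $1\le i<j\le t$, at pairwise distance more than $12\delta$.

Fix $x\in Z$ and an index $i$. By (a), $x\notin A_i$. Let $R$ be a path from $x$ to $A_i$ with $\ell(R)\le6\delta$ that meets $A_i$ only in its last vertex. No vertex of $R$ has length more than $7\delta$, so all have length at most $\delta$. We claim that $R$ touches no $A_k$ with $k\ne i$. Suppose that $w\in R$ is equal or adjacent to $b\in A_k$. Since $\dist(A_k,x)>5\delta$, the subpath of $R$ from $x$ to $w$ has length more than $4\delta$. So the vertices after $w$ have total length less than $2\delta$. Hence $\dist(A_k,A_i)<\ell(b)+\ell(w)+2\delta\le4\delta$, contrary to~(c).

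Take such paths from $x_{ij}$ to $A_i$ and to $A_j$, delete their last vertices, and let $E_{ij}$ be the union of what remains. Then $E_{ij}$ is connected, is disjoint from all the sets $A_k$, and touches exactly $A_i$ and $A_j$ among them. Since $E_{ij}\subseteq B(x_{ij},6\delta)$, no two of the sets $E_{ij}$ touch. By (a) and (c), no two of the sets $A_i$ touch. Contracting all these sets yields $K_t^*$, a contradiction.
\end{proof}

\begin{lemma}\label{l:dual}
Let $t\ge2$, let $G$ be a graph with no $K_t^*$ induced minor, and let $\PP$ be a $\lambda$-good partition of $V(G)$. Suppose that $K>0$ and that some weight function has no balanced separator $S$ with $\alpha(S)\le K$. Set $c=6000\,t^4\lambda/K$. Then there is a random path that is $c$-spread for $\PP$, and two independent copies of which touch with probability more than $1/(2t^4)$.
\end{lemma}

\begin{proof}
Let $\mu$ be this weight function, let $W$ be given by Lemma~\ref{l:expand}, and let $\nu$ be $\mu$ conditioned on $W$. Every separation $(A,B)$ of $W$ satisfies
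\begin{equation}\label{e:exp}
\alpha(A\cap B)\ge\tfrac K2\,\nu(A)\,\nu(B).
\end{equation}
Below, $u$ and $v$ are independent with distribution $\nu$, and distances are measured in $G[W]$.

\medskip\noindent\textbf{Distances are small.}
Let $\ell\colon V(G)\to\mathbb R_{\ge0}$ be non-zero, and let $X\subseteq W$ be non-empty. For $w\in W$, set $f(w)=\dist(X,w)$ and $T_w=[f(w)-\ell(w),f(w)]$. If $w$ and $w'$ are adjacent, then $f(w)-\ell(w)\le f(w')$ and $f(w')-\ell(w')\le f(w)$. So this is an interval system on $W$, and its length function is at most $\ell$.

For $\theta\ge0$, the sets $A=\{w\in W:f(w)-\ell(w)\le\theta\}$ and $B=\{w\in W:f(w)\ge\theta\}$ form a separation of $W$ with $X\subseteq A$ and $A\cap B=S_\theta$. Integrating \eqref{e:exp} over $\theta\ge0$ gives
\[
\tfrac K2\,\nu(X)\,\E f(v)\le\int_0^\infty\alpha(S_\theta)\,d\theta\le\lambda\|\ell\|_\PP .
\]
So Lemma~\ref{l:metric} applies to $G[W]$ with $\sigma=2\lambda\|\ell\|_\PP/K$, and
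\begin{equation}\label{e:dist}
\E\dist(u,v)\le c\|\ell\|_\PP .
\end{equation}

\medskip\noindent\textbf{The random path.}
A \emph{routing} assigns to each ordered pair of vertices of $W$ a probability distribution on the paths of $G[W]$ between them. It defines a random path $P$: draw $u$ and $v$, and then draw a path between them. The routings form a compact convex set, and so do the functions $\ell\ge0$ with $\|\ell\|_\PP\le1$. The quantity $\E\,\ell(P)$ is affine in the routing and linear in $\ell$. For fixed $\ell$, its minimum over all routings is $\E\dist(u,v)$. By \eqref{e:dist} and the minimax theorem, there is a routing for which $P$ is $c$-spread.

\medskip\noindent\textbf{Two copies often touch.}
Suppose that two independent copies of $P$ touch with probability at most $1/(2t^4)$. Let $H$ be obtained from $K_t$ by subdividing each edge twice. Map the vertices of $H$ independently to random vertices with distribution $\nu$. Given this map, draw independently for each edge $e$ of $H$ a path $P_e$ between the images of its ends, using the routing.

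If $e$ and $e'$ have no common end, then $P_e$ and $P_{e'}$ are independent copies of $P$. There are fewer than $2t^4$ such pairs of edges. So in some outcome, $P_e$ and $P_{e'}$ do not touch for any such pair. Fix this outcome.

For each vertex $i$ of $K_t$, let $A_i$ be the union of the paths $P_e$ over the edges $e$ of $H$ incident with~$i$. These sets are connected, and no two of them touch. For each edge $ij$ of $K_t$, let $e$ be the middle edge of the corresponding path of $H$. Let $E_{ij}$ be the interior of a minimal subpath of $P_e$ from $A_i$ to $A_j$. Then $E_{ij}$ is non-empty, connected and disjoint from $A_i\cup A_j$. It touches $A_i$ and $A_j$, and it touches no other set $A_k$ or $E_{i'j'}$. So $K_t^*$ is an induced minor of $G$, a contradiction.
\end{proof}

\section{Levels}\label{sec:levels}

We now apply Lemma~\ref{l:dual} for the first time.

\begin{lemma}\label{l:weak}
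For every $t\ge2$ there is a constant $C$ such that every weight function on a graph $G\in\G_t$ has a balanced separator $S$ with $\alpha(S)\le C\sqrt\alpha\,\log(4\alpha)$.
\end{lemma}

\begin{proof}
Suppose that some weight function has no balanced separator $S$ with $\alpha(S)\le K$. By Lemmas~\ref{l:log} and~\ref{l:dual}, we obtain a random path $P$ that is $c$-spread for $\{V(G)\}$, where $c=36000\,t^4\log(4\alpha)/K$. Set $x(v)=\Pr(v\in P)$. For every $\ell\ge0$, some independent set $I$ satisfies $\sum_v x(v)\ell(v)\le c\,\ell(I)$.

We use this first with $\ell(v)=x(N[v])$, and then with $\ell(u)=|N[u]\cap I|$. This gives independent sets $I$ and $J$ such that two independent copies of $P$ touch with probability at most
\[
\sum_v x(v)\,x(N[v])\le c\sum_{v\in I}x(N[v])=c\sum_u x(u)\,|N[u]\cap I|\le c^2\sum_{u\in J}|N[u]\cap I|.
\]
By Lemma~\ref{l:pairs}, this is at most $2dc^2\alpha$. Hence $2dc^2\alpha>1/(2t^4)$, that is, $K<72000\,t^6\sqrt{d\alpha}\,\log(4\alpha)$.
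\end{proof}

Sublinear separators force a linear number of edges, see for instance Fox and Pach~\cite{FP}. The same recursion works with $\alpha$ in place of the number of vertices. Here it matters that the bound of Lemma~\ref{l:weak} does not involve $|V(G)|$.

\begin{lemma}\label{l:sum}
For every $t\ge2$ there is a constant $C$ such that every independent set $I$ of a graph $G\in\G_t$ satisfies $\sum_{v\in I}\alpha(N(v))\le C\alpha(G)$.
\end{lemma}

\begin{proof}
Let $h(G)$ be the maximum of the left-hand side over all $I$. Clearly $h(G)\le\alpha^2$, which settles the case $\alpha=1$. Choose $a_0\ge8$ such that, for all $\alpha\ge a_0$, the bound in Lemma~\ref{l:weak} is at most $\alpha^{2/3}$ and
\[
2\alpha^{2/3}\le\alpha/12,\qquad 2\alpha^{2/3}\le\bigl((4/3)^{1/4}-1\bigr)\alpha^{3/4}.
\]
Choose $C\ge1$ such that $\alpha^2\le C(\alpha-\alpha^{3/4})$ for $2\le\alpha\le a_0$. We prove by induction on $\alpha\ge2$ that $h(G)\le C(\alpha-\alpha^{3/4})$. We may assume that $\alpha>a_0$.

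Let $M$ be a maximum independent set. Let $S$ be a balanced separator for the uniform distribution on $M$, with $s:=\alpha(S)\le\alpha^{2/3}$. The components of $G\sm S$ can be grouped into two sets $X_1$ and $X_2$, each containing at most $2\alpha/3$ vertices of $M$. Since $X_1$ and $X_2$ do not touch, $\alpha(X_1)+\alpha(X_2)\le\alpha$ and
\[
\alpha(X_1)\le\alpha-|M\cap X_2|=|M\cap X_1|+|M\cap S|\le2\alpha/3+s.
\]
The same bound holds for $X_2$. Let $G_i=G[X_i\cup S]$ and $\alpha_i=\alpha(G_i)$. Then $\alpha\le\alpha_1+\alpha_2\le\alpha+2s$ and $\alpha_i\le2\alpha/3+2s\le3\alpha/4$. In particular $\alpha_i\ge\alpha/4\ge2$, and
\[
\alpha_1^{3/4}+\alpha_2^{3/4}\ge\frac{\alpha_1+\alpha_2}{(3\alpha/4)^{1/4}}\ge(4/3)^{1/4}\alpha^{3/4}\ge\alpha^{3/4}+2s.
\]
A vertex of $X_i$ has all its neighbors in $G_i$, and a vertex $v\in S$ satisfies $\alpha(N(v))\le\alpha(N_{G_1}(v))+\alpha(N_{G_2}(v))$. Therefore
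\[
h(G)\le h(G_1)+h(G_2)\le C\bigl(\alpha_1+\alpha_2-\alpha_1^{3/4}-\alpha_2^{3/4}\bigr)\le C(\alpha-\alpha^{3/4}).\qedhere
\]
\end{proof}

For sets $V_0,\dots,V_k$, we write $V_{\ge j}=V_j\cup\dots\cup V_k$ and $V_{<j}=V_0\cup\dots\cup V_{j-1}$.

\begin{lemma}\label{l:levels}
For every $t\ge2$ there is an integer $D=D(t)\ge1$ with the following property. Every $G\in\G_t$ has a partition $V_0,\dots,V_k$ of its vertex set, where $k=\lfloor\log\alpha\rfloor$, such that for all $j$:
\begin{itemize}
\item $\alpha(V_{\ge j})\le2^{-j}\alpha$;
\item $\alpha(N[v]\cap V_{\ge j})\le D$ for every $v\in V_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=\lceil2C\rceil$, where $C\ge1$ is given by Lemma~\ref{l:sum}. Set $W_0=V(G)$. Given $W_j$, let $V_j$ be the set of $v\in W_j$ with $\alpha(N(v)\cap W_j)\le D$, and let $W_{j+1}=W_j\sm V_j$. By Lemma~\ref{l:sum} applied to $G[W_j]$, every independent set $I\subseteq W_{j+1}$ satisfies $D|I|\le C\alpha(W_j)$. So $\alpha(W_{j+1})\le\alpha(W_j)/2$. Hence $W_{k+1}$ is empty, $W_j=V_{\ge j}$, and both properties hold.
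\end{proof}

We call the sets $V_j$ the \emph{levels} of $G$. By Lemma~\ref{l:vitali}, they form a $3D$-good partition.

Let $P$ be a random path that is $c$-spread for the levels. Taking for $\ell$ the indicator function of a subset $X$ of one level, we get $\E|P\cap X|\le c\,\alpha(X)$. This has two consequences that we use below:
\begin{align}
\E|P\cap V_{\ge j}|&\le2^{1-j}c\alpha&&\text{for }0\le j\le k,\label{e:size}\\
\Pr(P\text{ meets }N[v]\cap V_j)&\le cD&&\text{for }v\in V_i\text{ and }i\le j\le k.\label{e:up}
\end{align}
In particular, $\E|P|\le2c\alpha$.

\section{Proof of Theorem~\ref{th:general}}\label{sec:general}

We recall the statement.

\begin{restateGeneral}
For every graph $H$ and integer $t\ge1$ there is a constant $C$ such that the following holds. If $G$ has no induced subgraph isomorphic to $K_{t,t}$ and no $H$ induced minor, then $\ta(G)\le C\sqrt{\alpha(G)\log(2\alpha(G))}$.
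\end{restateGeneral}

\begin{proof}
Let $s=\max(2,t,|V(H)|)$, so that $G\in\G_s$, and let $D=D(s)$. Suppose that some weight function has no balanced separator $S$ with $\alpha(S)\le K$. Apply Lemma~\ref{l:dual} to the levels, so that $c=18000\,s^4D/K$. Let $P$ and $Q$ be independent copies of the resulting random path.

If $P$ and $Q$ touch, then one of them contains a vertex $v$, say of level $V_i$, such that the other meets $N[v]\cap V_j$ for some $j\ge i$. By \eqref{e:size} and \eqref{e:up},
\[
\frac1{2s^4}<\Pr(P\text{ touches }Q)\le2\cdot2c\alpha\cdot(k+1)cD\le4Dc^2\alpha\log(2\alpha).
\]
So $K$ is at most $\sqrt{\alpha\log(2\alpha)}$ times a constant that depends only on $s$. The result follows from Lemma~\ref{l:td}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

In this section $G$ has no $K_{t,t}$ induced minor. So $G$ \emph{and all its induced minors} belong to $\G_{2t}$. We set $d=d(2t)$ and $D=D(2t)$, and we let $V_0,\dots,V_k$ be the levels of $G$.

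In the previous proof, each level contributed a term of order $c^2\alpha$. The next lemma replaces these terms by a convergent series. For $j\ge1$, set
\[
b_j=\frac{8dDj^3}{2^j}+\frac{4d}{2^j}+\frac{4d}{j^2}.
\]

\begin{lemma}\label{l:key}
Let $c>0$, and let $Q$ be a random path that is $c$-spread for the levels. Let $1\le j\le k$, and let $U\subseteq V_j$ be independent. Then the expected number of vertices of $U$ with a neighbor in $Q\cap V_{<j}$ is at most $2d+b_jc\alpha$.
\end{lemma}

\begin{proof}
Deleting $V_{\ge j}$ from $Q$ leaves at most $1+|Q\cap V_{\ge j}|$ subpaths. Cut each of them, by a fixed rule, into \emph{segments} of $j^2$ consecutive vertices, where the last segment may be shorter. By \eqref{e:size}, the number $g(Q)$ of segments satisfies
\begin{equation}\label{e:segments}
\E\,g(Q)\le1+2^{1-j}c\alpha+\frac{2c\alpha}{j^2}.
\end{equation}
Color the segments red and blue, alternately along $Q$. Since $Q$ is an induced path, distinct segments of the same color do not touch. For a segment $R$, let $e(R)$ be the number of vertices of $U$ with a neighbor in $R$. Let $e^*(Q)$ be the sum of $e(R)$ over all segments $R$ of $Q$. It is enough to bound $\E\,e^*(Q)$.

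Set $m=1+\lfloor1/(2j^3Dc)\rfloor$, and let $Q_1,\dots,Q_m$ be independent copies of $Q$. \emph{Discard} a segment of $Q_a$ if it contains a vertex $v$, say of level $V_i$, such that some other copy meets $N[v]\cap(V_i\cup\dots\cup V_{j-1})$. All other segments are \emph{kept}. By \eqref{e:up}, conditionally on $Q_a$, a given segment of $Q_a$ is discarded with probability at most
\[
j^2\cdot(m-1)\cdot j\cdot cD\le\frac12 .
\]

Two kept segments from different copies do not touch. Indeed, suppose that $v$ lies in one of them and $v'\in N[v]$ lies in the other. By symmetry, the level of $v'$ is at least that of $v$, and then the segment containing $v$ is discarded. So the kept red segments are connected sets, no two of which touch, and they are disjoint from $U$.

Contract each kept red segment to one vertex. We obtain an induced minor of $G$, and hence a graph of $\G_{2t}$, in which both $U$ and the set of new vertices are independent. We apply Lemma~\ref{l:pairs} to these two sets, and we do the same for the blue segments. This gives
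\[
\sum_{R\text{ kept}}e(R)\le2d|U|+d\sum_{a=1}^m g(Q_a).
\]
The expectation of the left-hand side is at least $\frac m2\,\E\,e^*(Q)$. Therefore
\[
\E\,e^*(Q)\le\frac{4d|U|}m+2d\,\E\,g(Q).
\]
Now $|U|\le2^{-j}\alpha$ and $1/m\le2j^3Dc$. Together with \eqref{e:segments}, this yields $\E\,e^*(Q)\le2d+b_jc\alpha$.
\end{proof}

We can now prove our main result, whose statement we recall.

\begin{restateMain}
For every integer $t\ge1$ there is a constant $C$ such that every graph $G$ with no $K_{t,t}$ induced minor satisfies $\ta(G)\le C\sqrt{\alpha(G)}$.
\end{restateMain}

\begin{proof}
Suppose that some weight function has no balanced separator $S$ with $\alpha(S)\le K$. Apply Lemma~\ref{l:dual} to the levels, with $2t$ in place of $t$, so that $c=18000\,(2t)^4D/K$. Let $P$ and $Q$ be independent copies of the resulting random path. If they touch, then one of the following cases occurs.

\medskip\noindent\textbf{Case 1:} $P\cap V_j$ touches $Q\cap V_j$ for some $j$.

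By \eqref{e:size} and \eqref{e:up}, this has probability at most $\E|P|\cdot cD\le2Dc^2\alpha$.

\medskip\noindent\textbf{Case 2:} for some $j\ge1$, a vertex of $P\cap V_j$ has a neighbor in $Q\cap V_{<j}$, or the same holds with $P$ and $Q$ exchanged.

Fix $j$. For $v\in V_j$, let $\varphi(v)$ be the probability that $v$ has a neighbor in $Q\cap V_{<j}$, and set $\varphi(v)=0$ for all other vertices. Lemma~\ref{l:key} says that $\alpha_\varphi(V_j)\le2d+b_jc\alpha$. Since $P$ is $c$-spread and independent of $Q$, the probability that a vertex of $P\cap V_j$ has a neighbor in $Q\cap V_{<j}$ is at most
\[
\E\,\varphi(P)\le c\,\alpha_\varphi(V_j)\le2dc+b_jc^2\alpha .
\]
So Case~2 has probability at most $4dkc+2c^2\alpha\sum_{j\ge1}b_j$.

\medskip
Set $b=2D+2\sum_{j\ge1}b_j$, which is finite and depends only on $t$, and set $y=c\sqrt\alpha$. Since $k\le\log\alpha\le2\sqrt\alpha$, the two cases give
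\[
\frac1{2(2t)^4}<\Pr(P\text{ touches }Q)\le by^2+8dy .
\]
Hence $y>y_0$ for some $y_0>0$ that depends only on $t$. This means that $K<K_0$, where $K_0=18000\,(2t)^4D\sqrt\alpha/y_0$. So every weight function has a balanced separator $S$ with $\alpha(S)\le K_0$, and Lemma~\ref{l:td} gives $\ta(G)\le5K_0+3$.
\end{proof}

Corollary~\ref{c:tri} follows from the lower bound in Theorem~\ref{th:tri}, from Theorem~\ref{th:main}, and from the inequality $\alpha(G)\le|V(G)|$.

\section{Open questions}\label{sec:open}

We do not know whether the logarithm in Theorem~\ref{th:general} is needed. The proof of Lemma~\ref{l:key} does not extend to that setting, because contracting segments of a graph of $\G_t$ may create a large induced complete bipartite graph. Still, we expect the following.

\begin{conjecture}
For every $t\ge2$, the graphs $G\in\G_t$ satisfy $\ta(G)=O(\sqrt{\alpha(G)})$.
\end{conjecture}

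We have not tried to optimize the constant in Theorem~\ref{th:main}, and it would be interesting to know how it grows with $t$.

Our proof does not directly give an efficient algorithm, since evaluating $\|\ell\|_\PP$ requires maximum weight independent sets. Can a tree-decomposition as in Theorem~\ref{th:main} be computed in polynomial time for every fixed $t$?

\end{document}
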